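\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Mob}{Mob}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcal}{\mathcal}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{prop}[te]{Proposition}
\newtheorem{cor}[te]{Corollary}
\newtheorem*{teA}{Theorem A}

\theoremstyle{definition}
\newtheorem{de}[te]{Definition}

\title{A short proof of higher rank finite generation on affine curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lazi\'c proved that a bounded saturated algebra of higher rank on an affine curve is finitely generated over every rational polyhedral
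cone interior to its cone of degrees. We derive this theorem directly from the pigeonhole principle. The same argument gives his criterion
for a superlinear function to be rationally piecewise linear.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a normal affine curve and let $\mcal S\subset\N^r$ be a monoid. A superadditive family of divisors $\m(s)$ on $X$,
indexed by $s\in\mcal S$, defines an algebra of rational functions
$$R(X,\m(\mcal S))=\bigoplus_{s\in\mcal S}H^0\big(X,\OO_X(\m(s))\big).$$
For $r=1$, Shokurov's {\em boundedness\/} and {\em saturation\/} conditions force this algebra to be finitely generated, see
\cite{Sho03,Cor07}. Lazi\'c carried these conditions over to arbitrary rank and stated two finite generation conjectures for varieties of
any dimension. His main theorem \cite[Theorem 6.1]{Laz07} settles both for affine curves; the definitions are recalled in
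Section \ref{curve}.

\begin{teA}
Let $X$ be an affine curve and $\mcal S\subset\N^r$ a finitely generated monoid. Suppose that $\m\colon\mcal S\rightarrow\Mob(X)$ is
superadditive, bounded and $\F$-saturated. Then $R(X,\m(\mcal C\cap\mcal S))$ is finitely generated for every rational polyhedral cone
$\mcal C\subset\Int\mcal S_\R$.
\end{teA}

The proof in \cite{Laz07} determines the shape of the limit $\m^\sharp(s)=\lim\m(\kappa s)/\kappa$, and it has three stages. First,
the rank $1$ theorem and a bound on denominators show that $\m^\sharp$ is integral on a truncation of $\mcal S$. Second, $\m^\sharp$ is
extended to the real cone and shown to be rationally piecewise linear on $\mcal C$, by a long induction on $r$. Third, finite generation is
recovered from piecewise linearity through Gordan's lemma, Cox rings of free divisors and integral extensions.

The second stage can be shortened by known results on convex functions with integral values, due to Kedlaya \cite[\S2.3]{Ked09}
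and to Kedlaya and Tynan \cite{KT09}. For seminorms the corresponding statement is Thurston's \cite[Theorem 2]{Thu86}, and the shortest
argument we know is de la Salle's \cite{dlS16}, which uses duality and Straszewicz's theorem on exposed points. These results take
integrality as input and give polyhedrality as output, so they leave the first and third stages in place.

The proof in this note has none of the three stages. We show directly that all but finitely many $s\in\mcal C\cap\mcal S$ split as
\begin{equation}\label{goal}
s=u+v,\qquad\m(s)=\m(u)+\m(v),\qquad u,v\in(\mcal C\cap\mcal S)\setminus\{0\}.
\end{equation}
On an affine curve, no generators are needed in such a degree $s$. To find the splitting, consider the segment from the origin to
$(s,\m^\sharp(s))$. If it is long, then by the pigeonhole principle it passes very close to an intermediate lattice point $(u,a)$.
Concavity, saturation and rounding give $\m(u)\geq a$, and the same reasoning from the other end of the segment gives
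$\m(s-u)\geq\m(s)-a$. We never need to know that $\m^\sharp$ is rational or piecewise linear, and the rank $1$ theorem is not used.

The ingredients have a history. Playing Diophantine approximation against saturation is Shokurov's idea \cite{Sho03}. Ambro \cite{Amb05}
reads toric saturation as saying that lattice points near a convex set lie in it, and deduces polyhedrality by induction on the dimension.
Lazi\'c \cite[Section 3]{Laz07} combines approximation with the Lipschitz property of concave functions, of which Lemma \ref{near} below is
a version. Our contribution is to approximate along a segment lying over a given degree $s$, and to use the approximating point
from both ends.

Sections \ref{convex}--\ref{curve} contain the complete proof of Theorem A. In Section \ref{revisited}, which is not needed for that proof,
we obtain the piecewise linearity criterion \cite[Theorem 3.1]{Laz07} as a by-product.

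\subsection{Notation and conventions}

Curves are normal and defined over an algebraically closed field $k$.

We fix nonzero generators $e_1,\dots,e_n$ of $\mcal S\subset\N^r$, and write $\mcal S_\R=\sum\R_+e_i$ and
$\mcal S_\Q=\sum\Q_+e_i=\mcal S_\R\cap\Q^r$. We also fix a rational polyhedral cone $\mcal C\subset\Int\mcal S_\R$. This means that
$\mcal C$ is defined by finitely many inequalities $\ell\geq0$, with $\ell$ linear forms having integer coefficients, and that
$\mcal C\setminus\{0\}$ lies in the topological interior of $\mcal S_\R$ in the space $V=\sum\R e_i$.

We use the norm $\|x\|=\sum|x_j|$ on $\R^r$. It is additive on $\mcal S_\R$, rational on $\mcal S_\Q$ and integral on $\mcal S$.

Inequalities and absolute values in $\R^d$ are taken componentwise; a strict inequality is strict in every component. A real number which
is added to or compared with a vector stands for the constant vector.

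\section{Convex geometry}\label{convex}

\begin{de}
A map $f\colon\mcal S_\Q\rightarrow\R^d$ is {\em superlinear\/} if $f(x+y)\geq f(x)+f(y)$ and $f(\lambda x)=\lambda f(x)$ for all
$x,y\in\mcal S_\Q$ and $\lambda\in\Q_+$. For maps on $\mcal S_\R$ we require the same with $x,y\in\mcal S_\R$ and $\lambda\in\R_+$.
\end{de}

\begin{lem}\label{near}
Let $f\colon\mcal S_\Q\rightarrow\R^d$ be superlinear and let $\varepsilon>0$. There is $\delta>0$ such that whenever
$x\in\mcal C\cap\Q^r$ and $u\in\mcal S$ satisfy $\|x\|\geq1$ and $\|u-x\|<\delta$, we have
$$u\in\mcal C\setminus\{0\}\qquad\text{and}\qquad f(u)\geq f(x)-\varepsilon.$$
\end{lem}
\begin{proof}
A point $z\in\mcal S_\Q$ with $\|z\|\leq1$ is of the form $\sum z_ie_i$ with rational $z_i\in[0,1]$, and therefore
$$\sum z_if(e_i)\leq f(z)\leq f\Big(\sum e_i\Big)-\sum(1-z_i)f(e_i).$$
So $f$ is bounded on the set of such points. By homogeneity there is a rational number $0<\eta<1$ such that $|f(z)|\leq\varepsilon/2$ for
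all $z\in\mcal S_\Q$ with $\|z\|\leq2\eta$.

The compact set $K=\{z\in\mcal C:\|z\|=\eta\}$ lies in the interior of $\mcal S_\R$. Choose $0<\delta\leq\eta$ so that every $y\in V$
with $\|y\|<\delta$ satisfies $K+y\subset\mcal S_\R$, and also $|\ell(y)|<1$ for each of the forms $\ell$ defining $\mcal C$.

Given $x$ and $u$, set $y=u-x$. Each $\ell(u)=\ell(x)+\ell(y)$ is an integer greater than $-1$, so $u\in\mcal C$, and $u\neq0$ because
$\|y\|<1\leq\|x\|$. Now set $z=\eta x/\|x\|\in K$. Then $x-z$ and $z$ are positive rational multiples of $x$, while $z+y$ lies in
$\mcal S_\Q$ and has norm at most $2\eta$. Hence
\[f(u)\geq f(x-z)+f(z+y)=f(x)-f(z)+f(z+y)\geq f(x)-\varepsilon.\qedhere\]
\end{proof}

\section{Splitting by Diophantine approximation}\label{splitting}

Recall Dirichlet's theorem: for $\alpha\in\R^p$ and a positive integer $N$, there are an integer $1\leq q\leq N^p$ and a point
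$\beta\in\Z^p$ with $|q\alpha-\beta|<1/N$. Indeed, divide $[0,1)^p$ into $N^p$ half-open cubes of side $1/N$. Two of the points
$0,\alpha,\dots,N^p\alpha$ fall into the same cube modulo $\Z^p$, and we take their difference. What matters below is that the bound
on $q$ is independent of $\alpha$.

\begin{prop}\label{split}
Let $f\colon\mcal S_\Q\rightarrow\R^d$ be superlinear and let $\varepsilon>0$. For all but finitely many $s\in\mcal C\cap\mcal S$ there
are nonzero $u,v\in\mcal C\cap\mcal S$ and a vector $a\in\Z^d$ such that
$$s=u+v,\qquad f(u)>a-\varepsilon,\qquad f(v)>f(s)-a-\varepsilon.$$
\end{prop}
\begin{proof}
Let $\delta$ be given by Lemma \ref{near} for $\varepsilon/2$, and fix a positive integer $N$ with $1/N\leq\varepsilon/2$ and
$\sum\|e_i\|/N\leq\delta$. We prove the claim for every $s\in\mcal C\cap\mcal S$ with $\|s\|>N^{n+d}$.

Write $s=\sum s_ie_i$ with $s_i\in\N$, and apply Dirichlet's theorem to the vector $(s_1,\dots,s_n,f(s))/\|s\|\in\R^{n+d}$. We get an
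integer $1\leq q<\|s\|$, integers $u_1,\dots,u_n$ and $a\in\Z^d$ such that, with $t=q/\|s\|$,
$$|u_i-ts_i|<1/N\quad\text{for all }i,\qquad|a-tf(s)|<1/N.$$
In particular $-1<u_i<s_i+1$, that is $0\leq u_i\leq s_i$. Thus $u=\sum u_ie_i$ and $v=s-u$ belong to $\mcal S$, and
$$\|u-ts\|=\|v-(1-t)s\|<\delta.$$
The rational points $ts$ and $(1-t)s$ of $\mcal C$ have norms $q\geq1$ and $\|s\|-q\geq1$. By Lemma \ref{near}, both $u$ and $v$ lie in
$\mcal C\setminus\{0\}$, and
\begin{align*}
f(u)&\geq tf(s)-\varepsilon/2>a-\varepsilon,\\
f(v)&\geq(1-t)f(s)-\varepsilon/2>f(s)-a-\varepsilon.\qedhere
\end{align*}
\end{proof}

\section{Curve case}\label{curve}

Let $X$ be an affine curve. A proper birational morphism from a normal curve to $X$ is an isomorphism, and every line bundle on $X$ is
globally generated. So there is no difference between b-divisors and divisors on $X$, every integral divisor is its own mobile part, and
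$\Mob(X)$ is the group of all integral divisors. The definitions of \cite[Section 4]{Laz07} therefore take the following form.

\begin{de}
Let $\F$ be an $\R$-divisor on $X$ with $\lceil\F\rceil\geq0$. A map $\m\colon\mcal S\rightarrow\Mob(X)$ is
\begin{itemize}
\item {\em superadditive\/} if $\m(s+s')\geq\m(s)+\m(s')$ for all $s,s'\in\mcal S$;
\item {\em bounded\/} if all the divisors $\m(s)$ are supported in one finite set, and
$\m^\sharp(s)=\lim_{\kappa\rightarrow\infty}\m(\kappa s)/\kappa$ exists for all $s\in\mcal S$;
\item {\em $\F$-saturated\/} if $\lceil\sum\xi_i\m(s_i)+\F\rceil\leq\m(s)$ whenever $s=\sum\xi_is_i$ with $s,s_i\in\mcal S$ and
$\xi_i\in\Q_+$.
\end{itemize}
\end{de}

\begin{proof}[Proof of Theorem A]
Choose points $P_1,\dots,P_d$ supporting all the divisors $\m(s)$, and regard $\m$ as a map to $\Z^d$. The limit
$\m^\sharp\colon\mcal S\rightarrow\R^d$ is superadditive and satisfies $\m^\sharp(\kappa s)=\kappa\m^\sharp(s)$ for $\kappa\in\N$. So the
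rule $\m^\sharp(s/\kappa)=\m^\sharp(s)/\kappa$ extends it to a superlinear map on $\mcal S_\Q$.

Since $\lceil\F\rceil\geq0$, there is $\varepsilon>0$ with $\mult_{P_j}\F\geq\varepsilon-1$ for all $j$. Saturation for the relation
$s=\frac1\kappa(\kappa s)$, together with superadditivity, gives
$\m(\kappa s)/\kappa+\varepsilon-1\leq\m(s)\leq\m(\kappa s)/\kappa$. In the limit,
\begin{equation}\label{sandwich}
\m^\sharp(s)+\varepsilon-1\leq\m(s)\leq\m^\sharp(s)\qquad\text{for all }s\in\mcal S.
\end{equation}
In particular $\m(0)=0$.

Apply Proposition \ref{split} to $\m^\sharp$ and $\varepsilon$. For every $s\in\mcal C\cap\mcal S$ outside a finite subset $G$ we get
$u$, $v$ and $a$, and \eqref{sandwich} yields
$$\m(u)>a-1,\qquad\m(v)>\m^\sharp(s)-a-1\geq\m(s)-a-1.$$
Since $a$ and the values of $\m$ are integral, $\m(u)\geq a$ and $\m(v)\geq\m(s)-a$. Hence $\m(u)+\m(v)\geq\m(s)$, and equality holds by
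superadditivity. This proves \eqref{goal}.

Set $R_s=H^0(X,\OO_X(\m(s)))$. As $X$ is affine, each $R_s$ is a finite module over $R_0=H^0(X,\OO_X)$, and taking global sections
commutes with tensor products of line bundles. Thus \eqref{goal} gives $R_s=R_uR_v$ for $s\notin G$, where $\|u\|,\|v\|<\|s\|$.
By induction on $\|s\|$, the finite modules $R_g$ with $g\in G$ generate $R(X,\m(\mcal C\cap\mcal S))$ as an $R_0$-algebra. So this
algebra is finitely generated over $R_0$, and therefore also over $k$.
\end{proof}

\section{Piecewise linearity revisited}\label{revisited}

Proposition \ref{split} also implies \cite[Theorem 3.1]{Laz07}. Here the values of $f$ on $\mcal S$ need not be integral, or even rational.

\begin{cor}
Let $f\colon\mcal S_\R\rightarrow\R$ be superlinear. Suppose there is $c>0$ such that, for all $u,v\in\mcal S$, the number
$f(u+v)-f(u)-f(v)$ is either $0$ or at least $c$. Then $\mcal C$ is a finite union of rational polyhedral cones on each of which $f$ is
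linear.
\end{cor}
\begin{proof}
Take $\varepsilon=c/2$ in Proposition \ref{split} and add the two inequalities. We get $f(u)+f(v)>f(s)-c$, hence $f(s)=f(u)+f(v)$. By
induction on $\|s\|$, there is a finite set $G\subset\mcal C\cap\mcal S$ such that every point $(s,f(s))$ with $s\in\mcal C\cap\mcal S$ is a
sum of points $(g,f(g))$ with $g\in G$.

Let $H$ be the polyhedral cone spanned by these finitely many points and by $(0,-1)$. It contains $(x,f(x))$ for every rational
$x\in\mcal C$. The same then holds for every $x\in\mcal C$, since $H$ is closed, rational points are dense in $\mcal C$, and a concave
function is continuous on the relative interior of its domain \cite[Theorem 10.1]{Roc70}. Together with superlinearity this shows that
$$H=\{(x,y):x\in\mcal C,\ y\leq f(x)\}.$$
The function $f(x)-y$ is concave and non-negative on $H$. If it vanishes at a point in the relative interior of a face, it therefore
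vanishes on that face. So the graph of $f_{|\mcal C}$ is a union of faces of $H$. Each of these faces is spanned by some of the points
$(g,f(g))$, and thus projects onto a rational polyhedral cone on which $f$ is linear.
\end{proof}

\end{document}
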